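\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\h{\mathfrak h}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\O{\mathcal O}
\def\T{\mathcal T}
\def\V{\mathcal V}
\def\U{\mathscr U}
\def\rr{{\rm r}}
\def\one{\mathbf 1}
\def\ltwo{\mathrm L^2}
\def\Cc{C^\infty_{\rm c}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
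\numberwithin{equation}{section}

\begin{document}

\title{Scattering theory of coupled photonic crystals in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two photonic crystals joined along a hyperplane, in any dimension and in
particular for the full three-dimensional Maxwell system. We prove that the wave
operators exist, and that every state splits into outgoing Bloch waves and a surface
state. The lattices may be incommensurate, the coefficients are only measurable, the
junction needs no symmetry, and nothing is assumed about the band structure. Band
crossings are handled by a blow-up argument and a Liouville theorem.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper deals with the propagation of light through two periodic media which fill
the half-spaces $\{x_1<0\}$ and $\{x_1>0\}$ and are connected by a junction. In a
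lossless, possibly bi-anisotropic, medium the electromagnetic field obeys
\begin{equation}\label{eq_Maxwell}
i\partial_t\begin{pmatrix}\vec E\\\vec H\end{pmatrix}
=w\begin{pmatrix}0&i\curl\\-i\curl&0\end{pmatrix}
\begin{pmatrix}\vec E\\\vec H\end{pmatrix},
\qquad w:=\begin{pmatrix}\varepsilon&\chi\\\chi^*&\mu\end{pmatrix}^{-1}.
\end{equation}
This is a Schr\"odinger equation for an operator $M=wD$ in the space $\H_w$ of fields
of finite energy. The weight $w$ approaches a periodic weight $w_\ell$ on the left and
another periodic weight $w_\rr$ on the right, so the natural comparison operator is
$M_0=w_\ell D\oplus w_\rr D$.

De Nittis, Moscolari, Richard and Tiedra de Aldecoa \cite{DMRT} treated the
one-dimensional model, in which the medium and the field depend only on $x_1$ and the
polarisation is fixed. For weights converging at the rate $|x_1|^{-1-\epsilon}$, they
proved that the wave operators $W_\pm$ exist, that their initial sets are determined
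by the sign of the group velocity, and that their range is the absolutely continuous
subspace $\H_{\rm ac}(M)$ \cite[Thms.~4.6 \& 4.10]{DMRT}.

Our goal is to remove the restriction to one dimension. In higher dimension light can
be guided along the junction, and the equality $\Ran(W_\pm)=\H_{\rm ac}(M)$ is false
in general. Completeness has to be expressed with the spaces of surface states
\begin{equation}\label{eq_surf}
\H^\pm_{\rm surf}:=\Big\{\varphi\in\H_w\mid\lim_{t\to\pm\infty}
\big\|\one_{\{|x_1|>\delta|t|\}}\e^{-itM}\varphi\big\|=0
\hbox{ for all }\delta>0\Big\}.
\end{equation}
Our main result (Theorems \ref{thm_wave} and \ref{thm_main}) is that \emph{in every
dimension the wave operators exist, the asymptotic velocity normal to the junction
exists, and}
\begin{equation}\label{eq_AC}
\H_w=\Ran(W_\pm)\oplus\H^\pm_{\rm surf}.
\end{equation}
This holds for every pair of crystals. The weights are only bounded and measurable,
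the two lattices are in arbitrary position with respect to each other and to the
interface, and the bands may cross or be flat. Inside the junction the weight is
arbitrary. Outside, we need an integrable rate of convergence, which is weaker than
the condition of \cite{DMRT} and cannot be relaxed (Remark \ref{rem_decay}).

Let us compare this with earlier work. Davies and Simon \cite{DS} developed
scattering theory for Schr\"odinger operators with different asymptotics on the left
and on the right. In higher dimension they assume periodicity along the interface,
which reduces the problem to a family of problems on cylinders. Perturbations decaying
in all directions are treated in \cite{GN1,GN2} for periodic Schr\"odinger operators
and in \cite{Yaf} for general media. Non-periodic surface potentials have been studied
for the discrete Laplacian, see \cite{JL1,JL2}. The closest result to \eqref{eq_AC}
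is due to Black and Malinovitch \cite{BM1,BM2}, from whom we take the definition
\eqref{eq_surf}. They prove such a decomposition for potentials concentrated near a
subspace, when the free operator is the Laplacian. For non-periodic interfaces between
two crystals, the results we know concern the spectrum in the gaps and its topology
\cite{HK,FS}, and we have not found \eqref{eq_AC} in the literature, even for
Schr\"odinger operators. Slowly decaying perturbations in one dimension \cite{CK,BD}
are a separate subject, which we do not address.

The main obstacle comes from band crossings. Since the junction has no symmetry, the
quasi-momentum $k'$ parallel to it is not conserved, and a state may drift towards a
crossing as $t\to\infty$. At distance $1/t$ from a crossing, one cannot separate
incoming from outgoing waves on the time scale $t$. Nor can one discard the
corresponding frequencies as thresholds, because they may fill intervals. We show that
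the method of Enss \cite{Enss} still works, uniformly in $k'$, up to a remainder
concentrated on the scale $1/t$ in the normal quasi-momentum. If this remainder did not
vanish, a blow-up would produce a nonzero solution of a system with constant
coefficients on a half-line, which starts from rest and does not radiate. We prove
that no such solution exists. The scheme of a compactness argument followed by a
Liouville theorem is borrowed from nonlinear dispersive equations, see e.g. \cite{MM}.

The results are organised as follows. Section \ref{sec_model} introduces the model and
reduces each crystal, locally in the quasi-momentum, to a matrix-valued Fourier
multiplier. Section \ref{sec_prop} contains the argument just described (Theorem
\ref{thm_half}). In Sections \ref{sec_wave} and \ref{sec_AC} we construct the wave
operators and prove \eqref{eq_AC}. In Section \ref{sec_trap} we compare
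$\Ran(W_+)$ with $\Ran(W_-)$. These spaces can differ (Proposition
\ref{prop_example}), but the energy that a junction traps from an incident wave packet
always vanishes in the mean over the point of incidence. In dimension one the same
argument gives $\Ran(W_\pm)=\H_{\rm ac}(M)$, so that the scattering theorems of
\cite{DMRT} are a special case of ours (Theorem \ref{thm_trap}). We make no claim on
the spectral type of the surface states in dimension $d\ge2$.

\section{Model}\label{sec_model}

\subsection{Full Hamiltonian}

We write $x=(x_1,x')\in\R\times\R^{d-1}$ with $d\ge1$, $Q$ for the position operator
and $P:=-i\nabla$. For $d=1$, the space $\R^{d-1}$ is a point of measure one. Scalar
products are antilinear in the first argument, those without index are taken in
$\ltwo$, and $\widehat g$ is the unitary Fourier transform of $g$. The characteristic
functions of $(0,\infty)$ and $(-\infty,0)$ are denoted by $\chi_+$ and $\chi_-$.

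\begin{Definition}[Maxwell-like operator]
Let $A_1,\dots,A_d$ be Hermitian $N\times N$ matrices such that
$A(k):=\sum_jk_jA_j$ has constant rank on $\R^d\setminus\{0\}$, and let $D:=A(P)$ on
its maximal domain in $\ltwo(\R^d,\C^N)$. A weight is a measurable Hermitian
matrix-valued function $w$ with $c_0\le w\le c_1$ for some $c_0,c_1>0$. We denote by
$\H_w$ the space $\ltwo(\R^d,\C^N)$ with the scalar product
$\langle\psi,\varphi\rangle_w:=\langle\psi,w^{-1}\varphi\rangle$, and we set $M:=wD$.
\end{Definition}

The system \eqref{eq_Maxwell} corresponds to
$A(k)(\vec E,\vec H)=(-k\times\vec H,k\times\vec E)$, which has rank $4$. The model of
\cite{DMRT} corresponds to $d=1$ and
$A_1=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$. If $\pi(k)$ is the
orthogonal projection onto $\Ran A(k)$, constancy of the rank and homogeneity give
\begin{equation}\label{eq_rank}
|k|\,|\pi(k)v|\le C|A(k)v|,\quad k\in\R^d,~v\in\C^N.
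\end{equation}

The operator $M$ is self-adjoint in $\H_w$, since
$\langle\psi,M\varphi\rangle_w=\langle\psi,D\varphi\rangle$. The identity
$i[M,\zeta]=wA(\nabla\zeta)$ and the usual energy estimate show that supports
propagate under $\e^{-itM}$ with speed at most $c:=c_1\max_{|k|=1}\|A(k)\|$.

\begin{Assumption}[Weight]\label{ass}
For $\star\in\{\ell,\rr\}$ there is a weight $w_\star$, periodic with respect to a
lattice $\Gamma_\star$ of rank $d$, such that for each $\delta\in(0,1)$ the function
$$
\rho_{\star,\delta}(s):=\mathop{\rm ess\,sup}\big\{\|w(x)-w_\star(x)\|\mid
|x|\ge s,~\sigma_\star x_1\ge\delta|x|\big\}
$$
is integrable on $(0,\infty)$. Here $\sigma_\ell:=-1$ and $\sigma_\rr:=1$.
\end{Assumption}

This assumption is in force throughout. It holds if
$w-w_\star=O(|x_1|^{-1-\epsilon})$ in the respective half-spaces. It puts no
restriction on $w$ in a region of the form $|x_1|\le C+o(|x'|)$, so the interface may
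also be rough or curved.

\subsection{Free Hamiltonian}

Let $M_\star:=w_\star D$ in $\H_{w_\star}$, and $M_0:=M_\ell\oplus M_\rr$ in
$\H_0:=\H_{w_\ell}\oplus\H_{w_\rr}$. Take smooth functions $j_\star$ of $x_1$ with
values in $[0,1]$, equal to $0$ for $\sigma_\star x_1\le1/2$ and to $1$ for
$\sigma_\star x_1\ge1$. As in \cite{DMRT}, the junction operator is
$$
J:\H_0\to\H_w,\quad J(\varphi_\ell,\varphi_\rr):=j_\ell\varphi_\ell+j_\rr\varphi_\rr.
$$
If $\zeta$ is a smooth bounded function with bounded gradient, then on the domain of $D$
\begin{equation}\label{eq_Cook}
M\zeta-\zeta M_\star=-iwA(\nabla\zeta)+\zeta(w-w_\star)w_\star^{-1}M_\star,
\end{equation}
and the same holds with $(M,w)$ and $(M_\star,w_\star)$ exchanged.

Our class of models is invariant under $x_1\mapsto-x_1$ and under $D\mapsto-D$. We
can therefore give most proofs only for $\star=\rr$ and $t\to+\infty$.

\subsection{Fibering of the free Hamiltonian}

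Let $\h$ be the space $\ltwo(\R^d/\Gamma_\star,\C^N)$ with the weight $w_\star^{-1}$,
and let $Y^*$ be any fundamental domain of the reciprocal lattice. The Bloch-Floquet
transform
$$
(\U\varphi)(k)(x):=|Y^*|^{-1/2}\sum_{\gamma\in\Gamma_\star}
\e^{-ik\cdot(x+\gamma)}\varphi(x+\gamma),\quad k\in\R^d,
$$
is unitary from $\H_{w_\star}$ onto $\ltwo(Y^*,\h)$. It decomposes $M_\star$ into the
self-adjoint operators $M_\star(k):=w_\star A(P+k)$ in $\h$, which depend on $k$
through a bounded linear term. Part (b) below is the analogue of a result of
\cite{AK}.

\begin{Lemma}\label{lem_velocity}
\begin{enumerate}
\item[(a)] The spectrum of $M_\star(k)$ in $\R\setminus\{0\}$ is discrete. In
particular, its eigenprojections $\Pi_\lambda(k)$ sum to $1$.
\item[(b)] Let $V_\star$ be the bounded self-adjoint operator with fibers
$\sum_\lambda\Pi_\lambda(k)w_\star A_1\Pi_\lambda(k)$. For every bounded continuous
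function $f$,
$$
\slim_{t\to\pm\infty}\e^{itM_\star}f(Q_1/t)\e^{-itM_\star}=f(V_\star).
$$
In particular, $V_\star$ vanishes on the eigenvectors of $M_\star$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $(f_p)$ be a normalised, weakly null, Weyl sequence for $\lambda$. Then
$A(P+k)f_p$ is bounded. By \eqref{eq_rank}, $\pi(P+k)f_p$ is bounded in the first
Sobolev space of the torus, so it tends to $0$ in norm. Hence
$\lambda=\lim_p\langle\pi(P+k)f_p,A(P+k)f_p\rangle=0$.

(b) On the domain of $Q_1$ one has
$\e^{itM_\star}Q_1\e^{-itM_\star}
=Q_1+\int_0^t\d s\,\e^{isM_\star}w_\star A_1\e^{-isM_\star}$.
By (a), the integral divided by $t$ tends strongly to $V_\star$. This gives strong
resolvent convergence, and thus the claim \cite[Thms.~VIII.20 \& VIII.25]{RS}.
\end{proof}

We call $V_0:=V_\ell\oplus V_\rr$ the normal velocity of $M_0$. For a smooth Hermitian
matrix-valued function $h$ on $\R^d$, we similarly write
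$V_h:=\sum_\lambda\Pi_\lambda(\partial_1h)\Pi_\lambda$, where the $\Pi_\lambda(k)$ are
now the eigenprojections of $h(k)$.

\begin{Definition}[Reductions]
Let $\O$ be an open ball contained in a fundamental domain of the reciprocal lattice.
Let $\E(k):\C^n\to\h$, $k\in\O$, be a smooth family of isometries, and let $h$ be a
smooth, compactly supported, Hermitian matrix-valued function on $\R^d$ such that
$M_\star(k)\E(k)=\E(k)h(k)$ on $\O$. Given $\beta\in\Cc(\O,\R)$, the operator
$$
L:\H_{w_\star}\to\ltwo(\R^d,\C^n),\quad
\widehat{L\varphi}(k):=\beta(k)\E(k)^*(\U\varphi)(k),
$$
is called a reduction of $M_\star$. It is simple if $n=1$, $h\ne0$ on $\O$, and
$\partial_1h$ is positive, negative or identically zero on $\O$. We then say that $L$
has sign $+$, $-$ or $0$.
\end{Definition}

Differentiating $M_\star\E=\E h$ gives
$\partial_1h=\E^*w_\star A_1\E+[h,\E^*\partial_1\E]$. The commutator has no diagonal
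blocks with respect to $h$. Therefore
\begin{equation}\label{eq_inter}
LM_\star\subset h(P)L\quad\hbox{and}\quad LV_\star=V_h(P)L.
\end{equation}

Conjugation by $\e^{ia\cdot Q}$ translates the symbol $\beta\E^*$. So, if $K$ is one
of the operators $L$, $L^*$, $h(P)$, or a product of them, then
$a\mapsto\e^{ia\cdot Q}K\e^{-ia\cdot Q}$ is smooth in norm with bounded derivatives.
Let $\zeta\in\Cc(\R^d)$, or $\zeta(x)=F(x_1)$ with $F'\in\Cc(\R)$. Fourier inversion
and Taylor's formula give the standard expansion
\begin{equation}\label{eq_comm}
[\zeta(Q/t),K]=t^{-1}\sum_j[Q_j,K](\partial_j\zeta)(Q/t)+O(t^{-2}),\quad t\to\infty,
\end{equation}
and in particular
\begin{equation}\label{eq_local}
\big\|\one_{\{x_1>2t\}}K\one_{\{x_1<t\}}\big\|=O(t^{-2}).
\end{equation}

\begin{Lemma}\label{lem_partition}
\begin{enumerate}
\item[(a)] For each $\eta\in\Cc(\R\setminus\{0\})$ there are finitely many reductions
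$L_i$ such that $\eta(M_\star)=\eta(M_\star)\sum_iL_i^*L_i$.
\item[(b)] There is a sequence of simple reductions such that
$\sum_iL_i^*L_i=\one_{\R\setminus\{0\}}(M_\star)$, strongly and in almost every
fiber. The vectors $L_i^*g$, with $g\in\Cc(\R^d)$ and $L_i$ of sign $\pm$, are total
in $\chi_\pm(V_\star)\H_{w_\star}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Given $k_0$, enclose $\supp\eta$ in two compact intervals which do not contain $0$
and whose endpoints are not in the spectrum of $M_\star(k_0)$. For $k$ near $k_0$, the
corresponding Riesz projection has finite rank and a real-analytic orthonormal frame
$\E(k)$. It remains to take a partition of unity $\sum_i\beta_i^2=1$ on the dual
torus.

(b) The number of distinct eigenvalues of a real-analytic Hermitian matrix $h(k)$ on a
ball is the rank of $(\tr h(k)^{i+j})_{0\le i,j<n}$. It is thus maximal outside a
closed null set. Where it is maximal, the eigenvalues $\lambda$ and the
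eigenprojections are locally analytic, and $\partial_1\lambda$ is locally either zero
or almost everywhere nonzero. Call a point $(k,\lambda)$ of the Bloch variety regular
if $\lambda\ne0$ and if the variety is near this point the graph of an analytic
function whose derivative in $k_1$ has constant sign $+$, $-$ or $0$. Using countably
many frames as in (a), we see that for almost every $k$ all nonzero eigenvalues are
regular. Take a quadratic partition of unity on the manifold of regular points, and
local orthonormal frames of the eigenspaces. Each vector of each frame defines a
simple reduction, and these have the stated sum. The last claim follows from
\eqref{eq_inter} and the inclusion $\Ker M_\star\subset\Ker V_\star$.
\end{proof}

\begin{Lemma}\label{lem_phase}
Let $L$ be a simple reduction, $\V:=\nabla h(\supp\beta)$ and $\epsilon,\kappa>0$.
There is $C>0$ such that, for all $R\ge1$, $t\in\R$ and all Borel sets $Z$ of diameter
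at most $\kappa R$,
$$
\big\|\one_{\{\dist(x,Z+t\V)\ge\epsilon(R+|t|)\}}\e^{-itM_\star}L^*\one_Z\big\|
\le C(R+|t|)^{-2}.
$$
\end{Lemma}

\begin{proof}
Up to a constant, the integral kernel of $\e^{-itM_\star}L^*$ at $(x,z)$ is
$\int\d k\,\e^{ik\cdot(x-z)-ith(k)}\beta(k)\E(k)(x)$. In the region considered, $m$
integrations by parts bound it by $\dist(x,Z+t\V)^{-m}$ times a fixed periodic,
locally square integrable function of $x$. For large $m$ this gives the estimate, even
in Hilbert-Schmidt norm.
\end{proof}

\section{Propagation in a half-space}\label{sec_prop}

In this section $h$ is any smooth, compactly supported function on $\R^d$ with values
in the Hermitian $n\times n$ matrices. We write $k=(\xi,k')$, $h':=\partial_\xi h$ and
$V:=V_h$. Matrices carry the Hilbert-Schmidt norm.

\subsection{Regularity of the velocity}

The function $V$ is in general discontinuous at crossings. It nevertheless has half a
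derivative in $\xi$, uniformly in $k'$. To see this, we compare it with the time
averages
$$
V^s:=\frac1s\int_0^s\d\tau\,h'_\tau,\qquad h'_\tau:=\e^{i\tau h}h'\e^{-i\tau h},
$$
which satisfy $\partial_\xi\e^{ish}=isV^s\e^{ish}$ and converge pointwise to $V$.

\begin{Lemma}\label{lem_reg}
Let $\|\cdot\|_2$ be the norm of $\ltwo(\R,\d\xi)$, with $k'$ fixed. There is $C>0$,
independent of $k'$, such that for all $s\ne0$ and $a\in\R$
\begin{enumerate}
\item[(a)] $\|V^s-V\|_2\le C|s|^{-1/2}$,
\item[(b)] $\|V(\cdot-a)-V\|_2\le C|a|^{1/2}$,
\item[(c)] $\|\e^{ish}\e^{-ish(\cdot-a)}-\e^{isaV}\|_2
\le C|sa|\big(|s|^{-1/2}+|a|^{1/2}\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $h$, and $h'_{ij}$ the
entries of $h'$ in a corresponding orthonormal basis. Since
$|(\e^{i\theta}-1)/\theta|^2\le2/|\theta|$, we have
\begin{equation}\label{eq_gaps}
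\|V^s-V\|^2\le\frac4{|s|}\sum_{\lambda_i>\lambda_j}
\frac{|h'_{ij}|^2}{\lambda_i-\lambda_j}.
\end{equation}
The sum $S_m:=\lambda_1+\dots+\lambda_m$ is the maximum of $\tr(\Pi h)$ over the
orthogonal projections $\Pi$ of rank $m$. So, if $2C_1\ge|\tr(\Pi h'')|$ for all $\Pi$
and $k$, the function $S_m+C_1\xi^2$ is convex in $\xi$. Choose $\xi_0$ with
$\supp h\subset\{|\xi|<\xi_0\}$. The second derivative of $S_m+C_1\xi^2$ is a positive
measure of mass $4C_1\xi_0$ on $[-\xi_0,\xi_0]$. On the open set
$\{\lambda_m>\lambda_{m+1}\}$, second order perturbation theory shows that its density
is
$$
2C_1+\tr(\Pi_mh'')+2\sum_{i\le m<j}\frac{|h'_{ij}|^2}{\lambda_i-\lambda_j}
\ge2\sum_{i\le m<j}\frac{|h'_{ij}|^2}{\lambda_i-\lambda_j},
$$
with $\Pi_m$ the spectral projection for $\lambda_1,\dots,\lambda_m$. Whenever
$\lambda_i>\lambda_j$, there is $m$ with $i\le m<j$ and $\lambda_m>\lambda_{m+1}$.
Hence the sum in \eqref{eq_gaps} has integral at most $2nC_1\xi_0$.

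(b) Set $N_\tau:=\tau(V^\tau-V)$, so that $h'_\tau=V+\partial_\tau N_\tau$ and
$\|N_\tau\|_2\le C\tau^{1/2}$ for $\tau>0$. Then
$$
\partial_\xi h'_\tau
=\e^{i\tau h}h''\e^{-i\tau h}+i\tau[V^\tau,h'_\tau]
=\e^{i\tau h}h''\e^{-i\tau h}+i[N_\tau,h'_\tau]+i\tau[V,\partial_\tau N_\tau].
$$
We average over $\tau\in[0,s]$ and integrate the last term by parts. This gives
$\|\partial_\xi V^s\|_2\le Cs^{1/2}$ for $s\ge1$, and so
$\|V(\cdot-a)-V\|_2\le Cs^{-1/2}+C|a|s^{1/2}$. For $0<|a|\le1$ take $s=1/|a|$. For
$|a|>1$ use that $\|V\|_2\le C$.

(c) The derivative in $a$ of $\e^{ish(\xi)}\e^{-ish(\xi-a)}\e^{-isaV(\xi)}$ has norm
$|s|\,\|V^s(\xi-a)-V(\xi)\|$. Integrate in $a$ and apply (a) and (b).
\end{proof}

For $p\in[1,\infty]$ we use the mixed norms
$\|f\|_{2,p}:=\big(\int\d k'\,\|f(\cdot,k')\|^2_{\mathrm L^p(\R)}\big)^{1/2}$. The next
lemma replaces the non-stationary phase estimate of the Enss method.

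\begin{Lemma}\label{lem_Enss}
Let $\Phi,f,\vartheta\in\Cc(\R)$. There is $C>0$ such that
$$
\big\|\Phi(Q_1/l)\e^{-ish(P)}f\big(V(P)\big)\vartheta(Q_1/t)g\big\|
\le Cl^{-1/2}\|\widehat g\|_{2,\infty},\quad g\in\ltwo(\R^d,\C^n),
$$
whenever $t,l>0$, $|s|\le l$, and $t\supp\vartheta+s\supp f$ is disjoint from
$l\supp\Phi$.
\end{Lemma}

\begin{proof}
Let $g_1:=\vartheta(Q_1/t)g$. Then $\widehat g_1$ is continuous in $\xi$ for almost
every $k'$, and $\|\widehat g_1\|_{2,\infty}\le C\|\widehat g\|_{2,\infty}$ by Young's
inequality. With $a:=\sigma/l$ and $k'$ suppressed, the Fourier transform of
$\e^{ish(P)}\Phi(Q_1/l)\e^{-ish(P)}f(V(P))g_1$ is
$$
\frac1{\sqrt{2\pi}}\int\d\sigma\,\widehat\Phi(\sigma)\,
\e^{ish(\xi)}\e^{-ish(\xi-a)}f\big(V(\xi-a)\big)\,\widehat g_1(\xi-a).
$$
A Lipschitz function acts on Hermitian matrices as a Lipschitz map for the
Hilbert-Schmidt norm. So, by Lemma \ref{lem_reg}(b)-(c), the matrix in the integrand
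differs from $\e^{isaV(\xi)}f(V(\xi))$ by at most $C(1+|\sigma|)^{3/2}l^{-1/2}$ in
$\ltwo(\d\xi)$. Making this replacement thus costs at most
$Cl^{-1/2}\|\widehat g\|_{2,\infty}$. After the replacement, fix $k$ and project onto
the eigenspace of $V(k)$ for an eigenvalue $v$. We obtain the projection of the
Fourier transform at $k$ of $f(v)\Phi\big((Q_1+sv)/l\big)g_1$. This function is zero
by the assumption on the supports.
\end{proof}

\subsection{A Liouville theorem}

Fix functions $\vartheta_j\in\Cc((0,\infty),[0,1])$, $j\ge1$, equal to $1$ on
$[1/j,j]$. Condition \eqref{eq_norad} below expresses the absence of radiation.

\begin{Proposition}\label{prop_Liouville}
Let $\Lambda,B$ be Hermitian matrices and $P_X:=-i\partial_X$. Let $U(T,X)$ solve
$$
i\partial_TU=(\Lambda+BP_X)U,\quad T>0,~X>0,
$$
and be continuous in $T$ with values in the distributions on $(0,\infty)$. Assume that
$U=0$ for $X>c_2T$, and that the norm of $U$ in $\ltwo((0,m)\times(0,\infty))$ grows
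at most polynomially in $m$. Assume also that there are $T_m\to\infty$ with
$\|U(T_m)\|\le CT_m$ and
\begin{equation}\label{eq_norad}
\lim_{m\to\infty}\sup\big\{|\langle\vartheta_j(\cdot/T_m)\psi,U(T_m)\rangle|\mid
\psi\hbox{ Schwartz},~\|\widehat\psi\|_\infty\le1\big\}=0\quad\hbox{for each }j.
\end{equation}
Then $U=0$.
\end{Proposition}

\begin{proof}
For $\im z>0$, the transform $\widetilde U(z):=\int_0^\infty\d T\,\e^{izT}U(T)$ is
holomorphic with values in $\ltwo(0,\infty)$, and grows at most like a power of
$1/\im z$. Since $U$ vanishes near $\{T=0,X>0\}$, it solves
$(\Lambda+BP_X)\widetilde U=z\widetilde U$.

By Rellich's theorem \cite[Sec.~II.6]{Kato}, the matrix $B+\epsilon\Lambda$ has
eigenvalues $b_i(\epsilon)$ and eigenvectors $e_i(\epsilon)$ which are holomorphic
near $\epsilon=0$, and respectively real and orthonormal for real $\epsilon$. If
$b_i(0)\ne0$, the equation $z=\omega\,b_i(1/\omega)$ has a holomorphic solution
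$\omega_i(z)=z/b_i(0)+O(1)$ in a region $|z|>R_0$, real for real $z$. The function
$$
\psi_i(z,X):=\e^{i\omega_i(z)X}e_i\big(1/\omega_i(z)\big)
$$
solves $(\Lambda+BP_X)\psi_i=z\psi_i$. The two differential equations imply that the
flux
$$
\phi_i(z):=\big\langle\psi_i(\bar z,X),B\widetilde U(z,X)\big\rangle_{\C^n}
$$
does not depend on $X$. It is holomorphic in the connected set
$\{|z|>R_0,\im z>0\}$. We claim that it vanishes.

If $b_i(0)<0$ and $\im z$ is large, then $\psi_i(\bar z,\cdot)$ decays exponentially.
The constant $\phi_i(z)$ is then integrable in $X$, hence zero.

Let $b_i(0)>0$. We may assume that $\omega_i'>0$ on $(R_0,\infty)$. For
$\alpha\in\Cc((R_0,\infty))$ and small $\epsilon\ge0$, set
$$
\Psi_\epsilon(T,X):=\int\d\lambda\,\alpha(\lambda)\e^{-i\lambda T}
\psi_i(\lambda-i\epsilon,X).
$$
Let $\zeta$ be smooth, equal to $0$ for $X\le1$ and to $1$ for $X\ge2$. On
$\supp\zeta'$ the function $\Psi_\epsilon$ decays rapidly in $T$, uniformly in
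$\epsilon$. Hence, as $\epsilon\searrow0$,
$$
\int\d\lambda\,\overline{\alpha(\lambda)}\,\phi_i(\lambda+i\epsilon)
=\int_0^\infty\d T\,\e^{-\epsilon T}\langle\zeta'\Psi_\epsilon,BU\rangle
\longrightarrow\int_0^\infty\d T\,\langle\zeta'\Psi_0,BU\rangle.
$$
As $\Psi_0$ and $U$ solve the same equation, the last integrand is the derivative of
$\langle\zeta\Psi_0(T),U(T)\rangle$, a function which vanishes for small $T$. So the
last integral equals $\lim_m\langle\zeta\Psi_0(T_m),U(T_m)\rangle$. Now $\Psi_0(T)$ is
a Schwartz function, and $\|\widehat{\Psi_0(T)}\|_\infty$ does not depend on $T$. Its
velocities $1/\omega_i'$ lie in a compact subset of $(0,\infty)$, so that
$\|(\zeta-\vartheta_j(\cdot/T))\Psi_0(T)\|$ decays rapidly if $j$ is large. By
\eqref{eq_norad}, the limit is zero. Thus the distributional boundary value of
$\phi_i$ vanishes on $(R_0,\infty)$, which forces $\phi_i=0$
\cite[Thm.~3.1.15]{Hor}.

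As $|z|\to\infty$, the vectors $e_i(1/\omega_i(\bar z))$ with $b_i(0)\ne0$ tend to a
basis of $\Ran B$. So $B\widetilde U(z)=0$ for large $|z|$. The equation then reads
$(\Lambda-z)\widetilde U(z)=0$. Hence $\widetilde U=0$ and $U=0$.
\end{proof}

\subsection{Solutions without radiation}

In the next theorem the source $r$ is arbitrary near the hyperplane $\{x_1=0\}$. In
particular, it may transfer energy between different values of $k'$.

\begin{Theorem}\label{thm_half}
Let $u\in C^1\big([0,\infty),\ltwo(\R^d,\C^n)\big)$ be bounded, and set
$r:=(i\partial_t-h(P))u$. Assume that
\begin{enumerate}
\item[(i)] $\int_0^\infty\d t\,\|\one_{\{x_1>\delta t\}}r(t)\|<\infty$ for each
$\delta>0$,
\item[(ii)] $\|\one_{\{x_1>c_2t\}}u(t)\|\to0$ as $t\to\infty$, for some $c_2>0$,
\item[(iii)] $\chi_+(V(P))\e^{ith(P)}u(t)\to0$ weakly as $t\to\infty$.
\end{enumerate}
Then $\|\one_{\{x_1>\delta t\}}u(t)\|\to0$ as $t\to\infty$, for each $\delta>0$.
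\end{Theorem}

\begin{proof}
By (i) and dominated convergence,
\begin{equation}\label{eq_source}
\lim_{t\to\infty}\int_0^{mt}\d s\,\big\|\one_{\{x_1>t/m\}}r(s)\big\|=0
\quad\hbox{for each }m\ge1.
\end{equation}

\emph{Step 1: The Enss argument.} Let $\vartheta\in\Cc((0,\infty),\R)$. We show that
there is a function $\epsilon(t)\to0$ such that, for all $g\in\ltwo$ and $t\ge1$,
\begin{equation}\label{eq_dual}
\big|\langle g,\vartheta(Q_1/t)u(t)\rangle\big|
\le C_\vartheta\,t^{-1/2}\|\widehat g\|_{2,\infty}+\epsilon(t)\|g\|.
\end{equation}
Take $\delta>0$ with $\supp\vartheta\subset[5\delta,\infty)$. Take $f_\pm\in\Cc(\R)$
with $f_++f_-=1$ on the spectrum of $V(P)$, $\supp f_+\subset[2\delta,\infty)$ and
$\supp f_-\subset(-\infty,3\delta]$. Let $F$ be real and smooth, equal to $0$ on
$(-\infty,\delta/2]$ and to $1$ on $[\delta,\infty)$. Set $l_+(s):=s$, $l_-(s):=t$, and
$$
v_\pm(s):=\e^{-i(s-t)h(P)}f_\pm\big(V(P)\big)\vartheta(Q_1/t)g,\qquad
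I_\pm(s):=\big\langle v_\pm(s),F(Q_1/l_\pm)u(s)\big\rangle.
$$
The scalar product in \eqref{eq_dual} is $I_+(t)+I_-(t)$. We consider $I_+$ on
$[t,\infty)$ and $I_-$ on $[0,t]$. By \eqref{eq_comm},
$$
|I_\pm'(s)|\le Cl_\pm^{-1}\big\|F'(Q_1/l_\pm)v_\pm(s)\big\|
+C\Big(l_\pm^{-2}+\big\|\one_{\{x_1>\delta l_\pm/2\}}r(s)\big\|\Big)\|g\|.
$$
In both cases $|s-t|\le l_\pm$, and
$t\supp\vartheta+(s-t)\supp f_\pm\subset[2\delta l_\pm,\infty)$. By Lemma
\ref{lem_Enss}, the first term is at most $Cl_\pm^{-3/2}\|\widehat g\|_{2,\infty}$,
and its integral is at most $Ct^{-1/2}\|\widehat g\|_{2,\infty}$. The integral of the
second term is $o(1)\|g\|$, by (i) and \eqref{eq_source}.

It remains to consider the endpoints. We have
$|I_-(0)|\le C\|F(Q_1/t)u(0)\|\|g\|=o(1)\|g\|$. As in Lemma \ref{lem_velocity}(b),
$\e^{ish(P)}F(Q_1/s)\e^{-ish(P)}$ tends strongly to $F(V(P))$. So
$(1-F(Q_1/s))v_+(s)\to0$, and (iii) gives $I_+(s)\to0$ as $s\to\infty$. This proves
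\eqref{eq_dual}.

Consider the set of sums $a+b$ with $a,b\in\ltwo$ and
\begin{equation}\label{eq_split}
\|a\|_{2,1}\le C_\vartheta\,t^{-1/2},\qquad\|b\|\le\epsilon(t).
\end{equation}
It is convex, and closed in $\ltwo$ by Fatou's lemma and the weak compactness of balls.
Its support function is the right-hand side of \eqref{eq_dual}. By the Hahn-Banach
theorem, the Fourier transform of $\vartheta(Q_1/t)u(t)$ is therefore such a sum.

\emph{Step 2: Choice of a fiber.} Suppose that the conclusion fails. By (ii), there
are $j_0\ge1$, $\kappa>0$ and $t_p\to\infty$ such that
$\|\vartheta_{j_0}(Q_1/t_p)u(t_p)\|\ge\kappa$. We take the Fourier transform in $x'$
and rescale:
$$
Y_p(T,X,k'):=t_p^{1/2}u(t_pT,t_pX,k'),\qquad
G_p(T,X,k'):=t_p^{3/2}r(t_pT,t_pX,k').
$$
For almost every $k'$, the function $Y_p$ is locally absolutely continuous in $T$ with
values in $\ltwo(\R,\d X)$, and
$$
i\partial_TY_p=t_p\,h(P_X/t_p,k')Y_p+G_p.
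$$
Let $T_m:=4^{m-1}$. By Step 1, the Fourier transform in $X$ of
$\vartheta_j(\cdot/T_m)Y_p(T_m)$ is a sum $a_{pjm}+b_{pjm}$, obtained by rescaling
\eqref{eq_split}. For $j,m\ge1$, consider the following functions of $k'$:
\begin{gather*}
q_1:=\|Y_p\|_{\ltwo((0,m)\times\R)},\qquad q_2:=\|Y_p(T_m)\|,\qquad
q_3:=\|a_{pjm}\|_{\mathrm L^1},\\
q_4:=\|b_{pjm}\|+\int_0^m\d T\,\big\|\one_{\{X>1/m\}}G_p(T)\big\|
+\big\|\one_{\{X>c_2T\}}Y_p\big\|_{\ltwo((0,m)\times\R)}.
\end{gather*}
Their norms in $\ltwo(\d k')$ are bounded by positive numbers
$$
\alpha_1=Cm^{1/2},\qquad\alpha_2=C,\qquad\alpha_3=C_j2^{-m},\qquad
\alpha_4=\alpha_4(p,j,m),
$$
where $\alpha_4\to0$ as $p\to\infty$ for fixed $j,m$. For $q_4$ we used
\eqref{eq_split}, Minkowski's inequality with \eqref{eq_source}, and (ii).

The function $S:=\sum_{j,m}(jm)^{-2}\sum_{i=1}^4(q_i/\alpha_i)^2$ has integral less
than $12$, while $q_0:=\|\vartheta_{j_0}Y_p(1)\|$ satisfies $\int q_0^2\ge\kappa^2$.
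So $S<12\kappa^{-2}q_0^2$ on a set of positive measure. We fix $k'=k'_p$ in this set,
outside the null sets met above, and divide $Y_p$, $G_p$, $a_{pjm}$, $b_{pjm}$ by
$q_0(k'_p)$. With the same notation, we now have functions of $(T,X)$ such that, for
all $j,m$,
\begin{equation}\label{eq_bounds}
q_0=1,\quad q_1\le Cm^{3/2},\quad q_2\le Cm,\quad q_3\le C_j\,m2^{-m},\quad
\lim_{p\to\infty}q_4=0.
\end{equation}

\emph{Step 3: The blow-up limit.} Let $z_p$ be the Fourier transform of
$\vartheta_{j_0}Y_p(1)$. Then
$$
1=\langle z_p,a_{pj_01}+b_{pj_01}\rangle\le C\|z_p\|_\infty+o(1).
$$
So there are $\omega_p\in\R$ such that $|z_p(\omega_p)|$ stays away from $0$. Let
$k_p:=(\omega_p/t_p,k'_p)$. We express all vectors in an orthonormal basis of
eigenvectors of $h(k_p)$, ordered so that the first component of $z_p(\omega_p)$ is
the largest in modulus. Let $\lambda_p$ be the first eigenvalue, and set
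$$
U_p(T,X):=\e^{it_p\lambda_pT-i\omega_pX}Y_p(T,X),\quad
\Lambda_p:=t_p\big(h(k_p)-\lambda_p\big),\quad B_p:=h'(k_p).
$$
By Taylor's formula,
\begin{equation}\label{eq_Up}
i\partial_TU_p=\big(\Lambda_p+B_pP_X+\Theta_p(P_X)\big)U_p+\widetilde G_p,
\qquad\|\Theta_p(\omega)\|\le C\omega^2/t_p,\quad|\widetilde G_p|=|G_p|.
\end{equation}
We pass to a subsequence along which $B_p\to B$, the entries of the diagonal matrix
$\Lambda_p$ converge in $[-\infty,\infty]$, and $U_p\to U$ weakly in
$\ltwo((0,m)\times(0,\infty))$ for each $m$. Let $\Pi$ be the projection onto the
coordinates for which the limit is finite, and $\Lambda:=\lim_p\Lambda_p\Pi$. The
first basis vector $\mathbf e_1$ belongs to $\Ran\Pi$.

By \eqref{eq_bounds} and \eqref{eq_Up}, the sequence $\Lambda_pU_p$ is bounded in the
sense of distributions on the open quadrant. Hence $U=\Pi U$ and
$$
i\partial_TU=(\Lambda+\Pi B\Pi\,P_X)U,\qquad U=0\hbox{ for }X>c_2T.
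$$
For $\psi\in\Cc((0,\infty),\Ran\Pi)$ and $T,T'$ in a bounded interval, the same two
formulas give
$$
\big|\langle\psi,U_p(T)-U_p(T')\rangle\big|\le C_\psi|T-T'|^{1/2}+o(1).
$$
Thus $U$ has a representative which is continuous in $T$ with values in distributions,
and $\langle\psi,U_p(T)\rangle\to\langle\psi,U(T)\rangle$ for every $T$. It follows
from \eqref{eq_bounds} that $\|U(T_m)\|\le Cm$, and that
$$
\big|\langle\vartheta_j(\cdot/T_m)\psi,U(T_m)\rangle\big|
\le C_j\,m2^{-m}\|\widehat\psi\|_\infty
$$
for Schwartz functions $\psi$. Proposition \ref{prop_Liouville} now gives $U=0$. But
$|\langle\vartheta_{j_0}\mathbf e_1,U_p(1)\rangle|\ge\sqrt{2\pi/n}\,|z_p(\omega_p)|$
stays away from $0$, so $U(1)\ne0$. This is a contradiction.
\end{proof}

\section{Scattering theory}

\subsection{Wave operators}\label{sec_wave}

Existence follows from Cook's method applied to Bloch wave packets, as in \cite{Tho}.
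We state the estimate in a uniform version, which is needed in Section \ref{sec_trap}.
Let $\Omega(t):=\e^{itM}j_\rr\e^{-itM_\rr}$.

\begin{Lemma}\label{lem_Cook}
Let $L$ be a simple reduction of $M_\rr$, $Z\subset\R^d$ a compact set and
$\T\subset\R$ an interval. Assume that, for some $\delta>0$, one has
$z_1+\tau v_1\ge\delta(1+|\tau|)$ for all $z\in Z$, $v\in\V$, $\tau\in\T$. Then, as
$R\to\infty$ and uniformly in $t,t'\in R\T$,
$$
\big\|\one_{\{x_1<\delta R/2\}}\e^{-itM_\rr}L^*\one_{RZ}\big\|\to0
\quad\hbox{and}\quad
\big\|\big(\Omega(t)-\Omega(t')\big)L^*\one_{RZ}\big\|\to0.
$$
\end{Lemma}

\begin{proof}
Lemma \ref{lem_phase} applies to $L^*$, and also to $M_\rr L^*$ (replace $\beta$ by
$h\beta$). Up to an error $O((R+|t|)^{-2})$, it localises the evolution at time
$t\in R\T$ in the region $\delta(R+|t|)/2\le x_1\le|x|\le C(R+|t|)$. This gives the
first claim. Together with \eqref{eq_Cook}, it gives for some $\delta'>0$ and large $R$
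$$
\big\|\Omega'(t)L^*\one_{RZ}\big\|
\le C(R+|t|)^{-2}+C\rho_{\rr,\delta'}\big(\delta(R+|t|)/2\big).
$$
The integral in $t$ of the right-hand side tends to $0$.
\end{proof}

\begin{Theorem}[Wave operators]\label{thm_wave}
The limits
$$
W_\pm:=\slim_{t\to\pm\infty}\e^{itM}J\e^{-itM_0}\one_{\R\setminus\{0\}}(V_0)
$$
exist and satisfy $\e^{isM}W_\pm=W_\pm\e^{isM_0}$. They are partial isometries with
initial sets
$$
\H_0^\pm:=\chi_\mp(V_\ell)\H_{w_\ell}\oplus\chi_\pm(V_\rr)\H_{w_\rr},
$$
and their ranges are contained in $\H_{\rm ac}(M)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem_partition}(b) and symmetry, it suffices to consider $t\to+\infty$
and $\varphi=L^*g$, with $g\in\Cc(\R^d)$ and $L$ a simple reduction of $M_\rr$ of sign
$\pm$. If the sign is $-$, then $j_\rr\e^{-itM_\rr}\varphi\to0$ by Lemma
\ref{lem_phase}. If it is $+$, Lemma \ref{lem_Cook} with $\T=[1,\infty)$ and $Z$ a
small ball around $0$ shows that $\Omega(t)\varphi$ converges. In this case
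$\e^{-itM_\rr}\varphi$ goes to infinity in a cone $\{x_1\ge\delta|x|\}$, where
$j_\rr\to1$ and $w-w_\rr\to0$. So the limit preserves scalar products of such vectors.
The left and right contributions are orthogonal because $j_\ell j_\rr=0$. The
intertwining property follows from the definition. Finally, $\varphi$ is absolutely
continuous for $M_\rr$ since $\partial_1h\ne0$ on $\O$.
\end{proof}

\begin{Remark}\label{rem_decay}
The integrability in Assumption \ref{ass} cannot be weakened. In the model of
\cite{DMRT}, take $w_\star=1$ and $w(x)=1+\rho(|x|)$, where $\rho$ is any bounded,
non-integrable function decreasing to $0$. Both evolutions are transports, along
$\dot x=\pm w(x)$ and $\dot x=\pm1$, and the distance between the trajectories
diverges. So $\e^{itM}J\e^{-itM_0}$ tends weakly to $0$ as $t\to\pm\infty$, while it
is asymptotically isometric on $\H_0^\pm$. It has therefore no strong limit.
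\end{Remark}

\subsection{Asymptotic completeness}\label{sec_AC}

Let $W:=\slim_{t\to+\infty}\Omega(t)\chi_+(V_\rr)$ be the restriction of $W_+$ to
$\H_{w_\rr}$. The next proposition uses Assumption \ref{ass} only for $\star=\rr$. It
thus applies to a crystal facing an arbitrary medium.

\begin{Proposition}\label{prop_half}
For all $\varphi\in\H_w$ and $\delta>0$,
$$
\lim_{t\to+\infty}\big\|\one_{\{x_1>\delta t\}}
\big(\e^{-itM}\varphi-\e^{-itM_\rr}W^*\varphi\big)\big\|=0.
$$
\end{Proposition}

\begin{proof}
Let $F$ be smooth, equal to $0$ on $(-\infty,\delta/2]$ and to $1$ on
$[\delta,\infty)$. We have to show that the uniformly bounded operators
$$
G(t):=F(Q_1/t)\big(\e^{-itM}-\e^{-itM_\rr}W^*\big)
$$
tend strongly to $0$.

Let first $\varphi\in\Cc(\R^d,\C^N)$, $\varphi(t):=\e^{-itM}\varphi$ and
$\widetilde\varphi(t):=w_\rr w^{-1}\varphi(t)$. For large $t$, these functions are
supported in $\{|x|\le(c+1)t\}$. So, for each $\delta_1>0$ there is $\delta'>0$ with
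\begin{equation}\label{eq_tilde}
\big\|\one_{\{x_1>\delta_1t\}}\big(\varphi(t)-\widetilde\varphi(t)\big)\big\|
\le C\rho_{\rr,\delta'}(\delta_1t)\quad\hbox{for large }t.
\end{equation}
Let $L$ be any reduction of $M_\rr$, and
$u(t):=L\big(\widetilde\varphi(t)-\e^{-itM_\rr}W^*\varphi\big)$. Since
$i\partial_t\widetilde\varphi(t)=M_\rr\varphi(t)$, we get from \eqref{eq_inter}
$$
\big(i\partial_t-h(P)\big)u(t)=h(P)L\big(\varphi(t)-\widetilde\varphi(t)\big).
$$
We check the hypotheses of Theorem \ref{thm_half}. Hypothesis (i) follows from
\eqref{eq_local} and \eqref{eq_tilde}. Hypothesis (ii) follows from \eqref{eq_local}
and the finite propagation speed for $M$ and $M_\rr$. For
$g\in\chi_+(V_\rr)\H_{w_\rr}$ we have $(1-j_\rr)\e^{-itM_\rr}g\to0$, and so
$$
\big\langle\e^{-itM_\rr}g,\widetilde\varphi(t)\big\rangle_{w_\rr}
=\big\langle\e^{-itM_\rr}g,\varphi(t)\big\rangle_w
\longrightarrow\langle Wg,\varphi\rangle_w=\langle g,W^*\varphi\rangle_{w_\rr}.
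$$
In view of \eqref{eq_inter}, this gives (iii). We conclude that $F(Q_1/t)u(t)\to0$. By
\eqref{eq_comm} and \eqref{eq_tilde}, it follows that $LG(t)\varphi\to0$. By Lemma
\ref{lem_partition}(a) and density,
\begin{equation}\label{eq_eta}
\slim_{t\to+\infty}\eta(M_\rr)G(t)=0\quad\hbox{for all }\eta\in\Cc(\R\setminus\{0\}).
\end{equation}

Next we move the cutoff to the other side. By finite propagation speed and density,
$F(Q_1/t)(w_\rr-w)w^{-1}\e^{-itM}$ tends strongly to $0$. So \eqref{eq_Cook} and the
intertwining property show that $M_\rr G(t)-G(t)M$ is uniformly bounded on the domain
of $M$, with the graph norm, and tends strongly to $0$ there. Duhamel's formula gives
$\e^{isM_\rr}G(t)-G(t)\e^{isM}\to0$ strongly for each $s$. Fourier inversion then
gives $\eta(M_\rr)G(t)-G(t)\eta(M)\to0$ strongly. With \eqref{eq_eta}, we obtain that
$G(t)\to0$ strongly on $(\Ker M)^\perp$.

Finally, if $\varphi\in\Ker M$, then $W^*\varphi$ belongs to
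$\Ker M_\rr\cap\chi_+(V_\rr)\H_{w_\rr}=\{0\}$, and
$G(t)\varphi=F(Q_1/t)\varphi\to0$.
\end{proof}

We can now prove our main result. Let $\Pi_\pm:=1-W_\pm W_\pm^*$.

\begin{Theorem}[Asymptotic completeness]\label{thm_main}
Let $d\ge1$ and let Assumption \ref{ass} be satisfied.
\begin{enumerate}
\item[(a)] The asymptotic normal velocity of $M$ exists and equals
$V_\pm:=W_\pm V_0W_\pm^*$. That is, for every bounded continuous function $f$,
$$
\slim_{t\to\pm\infty}\e^{itM}f(Q_1/t)\e^{-itM}=f(V_\pm).
$$
\item[(b)] One has $\H_w=\Ran(W_\pm)\oplus\H^\pm_{\rm surf}$. Thus, for every
$\varphi\in\H_w$, the vector $\Pi_\pm\varphi$ is a surface state and
$$
\lim_{t\to\pm\infty}\big\|\e^{-itM}\varphi-J\e^{-itM_0}W_\pm^*\varphi
-\e^{-itM}\Pi_\pm\varphi\big\|=0.
$$
\end{enumerate}
\end{Theorem}

\begin{proof}
Proposition \ref{prop_half} and its symmetric versions give
$\Ker W_\pm^*\subset\H^\pm_{\rm surf}$. On $\H^\pm_{\rm surf}$, the limit in (a) exists
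and equals $f(0)$. For $g\in\H_0^\pm$, Lemma \ref{lem_velocity}(b) gives
$$
\e^{itM}f(Q_1/t)\e^{-itM}W_\pm g
=\e^{itM}Jf(Q_1/t)\e^{-itM_0}g+o(1)\longrightarrow W_\pm f(V_0)g.
$$
This proves (a). It follows that $\H^\pm_{\rm surf}\subset\Ker V_\pm$. Since $V_0$ is
injective on $\H_0^\pm$, we have $\Ker V_\pm=\Ker W_\pm^*$, which proves (b).
\end{proof}

\subsection{Trapping by the junction}\label{sec_trap}

An incident wave $W_-g$ leaves the energy $\|\Pi_+W_-g\|_w^2$ in surface states. We
show that this is rare, because a thin slab cannot hold many states. The idea is that
of Schwarzschild's capture theorem in classical mechanics. Since $D$ need not be
elliptic, we count states with a compensated compactness estimate in the spirit of
\cite{Mur}.

\begin{Lemma}\label{lem_count}
Let $\Delta\subset\R\setminus\{0\}$ be compact. There is $C>0$ such that, for all
$\psi\in\one_\Delta(M)\H_w$ with $\|\psi\|\le1$, all $\kappa\ge1$, and all
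$\zeta\in\Cc(\R^d,[0,1])$ with $|\nabla\zeta|\le1$,
$$
\|\zeta\psi\|^2\le C\big(\|\one_{\{|P|\le\kappa\}}\zeta\psi\|+\kappa^{-1}
+\|\nabla\zeta\|_\infty\big).
$$
\end{Lemma}

\begin{proof}
Write $\psi=M\psi_1$ with $\psi_1\in\one_\Delta(M)\H_w$. The vectors $\psi_1$,
$D\zeta\psi$ and $D\zeta\psi_1$ are uniformly bounded. As $w^{-1}\psi=D\psi_1$,
$$
\|\zeta\psi\|_w^2=\langle\zeta\psi,\zeta D\psi_1\rangle
=\langle\pi(P)\zeta\psi,D\zeta\psi_1\rangle+O(\|\nabla\zeta\|_\infty).
$$
By \eqref{eq_rank}, $\|\one_{\{|P|>\kappa\}}\pi(P)\zeta\psi\|\le C\kappa^{-1}$.
\end{proof}

\begin{Proposition}\label{prop_mean}
Let $\Delta\subset\R\setminus\{0\}$ be compact, and let $(\varphi_y)_{y\in\R^{d-1}}$
be a bounded continuous family in $\one_\Delta(M)\H_w$ such that
\begin{enumerate}
\item[(i)] $\int\d y\int\d s\,|\langle\e^{-isM}\varphi_y,f\rangle_w|^2\le C\|f\|^2$
for all $f\in\H_w$,
\item[(ii)] $\lim_{R\to\infty}\sup_{|y|\le R}
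\|\one_{\{|x-(0,y)|>\delta R\}}\varphi_y\|=0$ for each $\delta>0$.
\end{enumerate}
Then $\lim_{R\to\infty}R^{1-d}\int_{|y|\le R}\d y\,\|\Pi_\pm\varphi_y\|^2_w=0$.
\end{Proposition}

\begin{proof}
Write $\psi:=\e^{-isM}\varphi_y$. For a bounded family of operators $K_R$, define the
seminorm
$$
[K_R]:=\limsup_{R\to\infty}
\Big(R^{-d}\int_{|y|\le R}\d y\int_0^R\d s\,\|K_R\psi\|^2\Big)^{1/2}.
$$
Since $\Pi_+$ commutes with $M$, we have to show that $[\Pi_+]=0$. By (i),
\begin{equation}\label{eq_HS}
[K_R]\le C\limsup_{R\to\infty}R^{-d/2}\|K_R\|_{\rm HS}.
\end{equation}
We write $\zeta_R:=\zeta(Q/R)$ for $\zeta\in\Cc(\R^d,[0,1])$.

By (ii) and finite propagation speed, $[\one_{\{|x|>(c+2)R\}}]=0$. Take $\zeta$ equal
to $1$ on $\{|x|\le c+2,|x_1|\le\delta\}$, with support of measure at most $C\delta$.
Lemma \ref{lem_count} and \eqref{eq_HS} give
$[\zeta_R]^2\le C(\kappa^d\delta)^{1/2}+C\kappa^{-1}$ for all $\kappa\ge1$. Hence
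$[\one_{\{|x_1|\le\delta R\}}]\to0$ as $\delta\to0$. By symmetry, it is now enough to
prove that $[\Pi_+\zeta_R]=0$ when $\supp\zeta\subset\{x_1>0\}$.

Let $\eta\in\Cc(\R\setminus\{0\})$ equal $1$ on $\Delta$. By \eqref{eq_Cook},
$\|(M_\rr\zeta_R-\zeta_RM)\one_\Delta(M)\|\to0$. Duhamel's formula and Fourier
inversion then give $[(1-\eta(M_\rr))\zeta_R]=0$. Take the $L_i$ of Lemma
\ref{lem_partition}(b), and set $K_m:=(1-\sum_{i\le m}L_i^*L_i)\eta(M_\rr)$. The
support of $\zeta_R$ meets $O(R^d)$ period cells, so
$$
\|K_m\zeta_R\|^2_{\rm HS}\le CR^d\int_{Y^*}\d k\,\|K_m(k)\|^2_{\rm HS}.
$$
The integral tends to $0$ as $m\to\infty$, because the rank of $\eta(M_\rr(k))$ is
bounded. By \eqref{eq_HS}, it only remains to show that $[\Pi_+L^*L\zeta_R]=0$ for each
simple reduction $L$. Let $Z\subset\{x_1>0\}$ be a compact neighbourhood of
$\supp\zeta$. By \eqref{eq_comm}, $L\zeta_R=\one_{RZ}L\zeta_R+o(1)$ in norm.

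If $L$ has sign $+$, Lemma \ref{lem_Cook} with $\T=[0,\infty)$ gives
$\|(W-1)L^*L\zeta_R\|\to0$. We conclude since $\Pi_+W=0$. If $L$ has sign $0$ or $-$,
Lemma \ref{lem_Cook} with $\T=[-1,0]$ gives $\delta>0$ such that
$\|\one_{\{x_1<\delta R\}}\e^{isM}L^*L\zeta_R\|\to0$, uniformly in $s\in[0,R]$. Using
\eqref{eq_comm}, the limit $\|\zeta_R(w-w_\rr)\|_\infty\to0$, and (ii), we get
$$
\|L\zeta_R\psi\|^2=\langle L^*L\zeta_R^2\psi,\psi\rangle_w+o(1)
=\langle\e^{isM}L^*L\zeta_R^2\psi,\varphi_y\rangle_w+o(1)=o(1)
$$
uniformly in $|y|\le R$ and $s\in[0,R]$. So $[L\zeta_R]=0$ in this case.
\end{proof}

An incident wave packet is a vector $L^*g\in\H_0^-$, where $g\in\Cc(\R^d)$ and $L$ is
a simple reduction of $M_\rr$ of sign $-$, or of $M_\ell$ of sign $+$. These vectors
are total in $\H_0^-$. The same packet aimed at the point $(0,y)$ is
$g_y:=L^*g(\,\cdot-(0,y))$.

\begin{Theorem}[Absence of trapping in the mean]\label{thm_trap}
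\begin{enumerate}
\item[(a)] For every incident wave packet,
$$
\lim_{R\to\infty}R^{1-d}\int_{|y|\le R}\d y\,\|\Pi_+W_-g_y\|_w^2=0.
$$
\item[(b)] If $d=1$, then $\Ran(W_\pm)=\H_{\rm ac}(M)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) We may assume that $L$ is a reduction of $M_\rr$. We apply Proposition
\ref{prop_mean} to $\varphi_y:=W_-g_y$ and $\Delta:=h(\supp\beta)$. For
$f\in\H_{w_\rr}$,
$$
\langle\e^{-isM_\rr}g_y,f\rangle_{w_\rr}
=\int_\O\d k\,\e^{ish(k)+iy\cdot k'}\,\overline{\widehat g(k)}\,\widehat{Lf}(k).
$$
The map $k\mapsto(h(k),k')$ is a diffeomorphism on the ball $\O$, so Plancherel's
theorem gives (i). Next, let $\tau>0$. We use Lemma \ref{lem_Cook} with
$\T=(-\infty,-\tau]$ and $Z=\{|x_1|\le\epsilon,|x'|\le2\}$, $\epsilon$ small. It shows
that $\varphi_y=\Omega(-\tau R)g_y+o(1)$ uniformly in $|y|\le R$. By Lemma
\ref{lem_phase} and finite propagation speed, this vector is supported within distance
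$C\tau R$ of $(0,y)$, up to a uniform error $o(1)$. Since $\tau$ is arbitrary, (ii)
holds.

(b) Let $\varphi\in\H_{\rm ac}(M)$ have a bounded spectral density with compact support
in $\R\setminus\{0\}$. Such vectors are dense in $\H_{\rm ac}(M)$. The family consisting
of $\varphi$ alone satisfies (i) by Plancherel's theorem, and (ii) trivially. Hence
$\Pi_\pm\varphi=0$. The other inclusion is in Theorem \ref{thm_wave}.
\end{proof}

In the model of \cite{DMRT}, the operator $M_0$ has no eigenvalues
\cite[Prop.~2.8]{DMRT}, so $\Ker V_0=\{0\}$ by Lemma \ref{lem_partition}(b). Theorems
\ref{thm_wave} and \ref{thm_trap}(b) therefore contain \cite[Thms.~4.6 \& 4.10]{DMRT}.
We end by showing that the mean in (a) cannot be removed, and that (b) does not extend
to higher dimension.

\begin{Proposition}\label{prop_example}
For the two-dimensional Maxwell system there is a weight, equal to $1$ outside a
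half-strip along $\{x_1=0\}$, such that $\Pi_+W_-\ne0$ and $\Pi_-W_+\ne0$. In
particular, $\Ran(W_\pm)\ne\H_{\rm ac}(M)$.
\end{Proposition}

\begin{proof}
For an electric field orthogonal to the plane, the system has the symbol
$A(k)(e,u)=(k\cdot u,ek)$ on $\C\times\C^2$ and the weight
$w={\rm diag}(\varepsilon^{-1},1,1)$. Let $q:=\one_{[-1,1]}$, let $\nu>0$ be small, and
set
$$
\varepsilon(x):=1+\nu^2q(\nu x_1)\one_{\{x_2<0\}},\qquad
\varepsilon^\sharp(x):=1+\nu^2q(\nu x_1).
$$
For $\lambda>0$, let $\phi_\lambda$ be the positive normalised ground state of
$-\partial^2-\lambda^2q$ on $\R$, with eigenvalue $-m(\lambda)$. Both depend smoothly
on $\lambda$. Fix $\alpha\in\Cc((1,2))\setminus\{0\}$, and define
$$
e_\lambda(x):=\nu^{1/2}\phi_\lambda(\nu x_1)\e^{ix_2\sqrt{\lambda^2+\nu^2m(\lambda)}},
\qquad
\varphi(t):=\int\d\lambda\,\alpha(\lambda)\e^{-i\lambda t}
\big(e_\lambda,\lambda^{-1}Pe_\lambda\big).
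$$
Then $\varphi(t)$ is a solution for $\varepsilon^\sharp$, and
$\sup_t\|\one_{\{|x_1|>R\}}\varphi(t)\|\to0$ as $R\to\infty$. Integration by parts in
$\lambda$ gives $\|\one_{\{x_2>0\}}\partial_t\varphi(t)\|\le C(1+|t|)^{-2}$ for $t\le0$,
uniformly in small $\nu$. By Duhamel's formula,
$\|\e^{-itM}\varphi(0)-\varphi(t)\|\le C\nu^2$ for $t\le0$. Theorem \ref{thm_main} then
gives $\|(1-\Pi_-)\varphi(0)\|\le C\nu^2$.

As $\nu\to0$, we have $\varphi(0)=\nu^{1/2}f(\nu x_1,x_2)(1,0,1)+o(1)$ in $\ltwo$,
where $f(x):=\int\d\lambda\,\alpha(\lambda)\phi_\lambda(x_1)\e^{i\lambda x_2}$ is
nonzero. Choose $b\in\Cc(\R\times(1,2))$ with $\|b-\widehat f\|\le\epsilon$, and define
$g$ by $\widehat g(k):=\nu^{-1/2}b(k_1/\nu,k_2)(1,k/|k|)$. Then
$\|g-\varphi(0)\|\le C\epsilon+o(1)$. Integration by parts in $k_2$ gives
$\|\one_{\{x_2<0\}}D\e^{-itD}g\|\le C_b(1+t)^{-2}$ for $t\ge0$. Hence
$\|\e^{-itM}g-\e^{-itD}g\|\le C_b\nu^2$ for $t\ge0$. The normal velocity $k_1/|k|$ is
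almost everywhere nonzero, so $\|\Pi_+g\|\le C_b\nu^2$.

Taking first $\epsilon$ and then $\nu$ small, we obtain
$\Pi_+\varphi(0)\ne\Pi_-\varphi(0)$. So one of $\Pi_+W_-$ and $\Pi_-W_+$ is nonzero.
The time reversal $(e,u)\mapsto(e,-u)$ exchanges $\Pi_+$ and $\Pi_-$, so both are
nonzero.
\end{proof}

\end{document}
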